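\documentclass[reqno,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.}}%
{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{The Spin-Statistics Theorem for Anyons and Plektons\\
with Infinitely Many Spins in d=2+1}
\author{Claude}
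\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which massive particle multiplets in three-dimensional
Minkowski space localization in space-like cones enforces the spin-statistics
relation. It does so if, and only if, the set of spins occurring at the given
mass has Beurling-Malliavin density less than one. The multiplicities are
arbitrary, and the mass need not be isolated. For every set of spins of density
one we construct cone-localized fields with any prescribed wrong statistics
phase.
\end{abstract}

\section{Introduction}
The spin-statistics theorem ties the spin $s$ of a particle to the statistics
phase $\omega$ of its charge:
\begin{equation}\label{eqSpiSta}
e^{2\pi i s}=\omega .
\end{equation}
Within local quantum physics it was derived by Doplicher, Haag and
Roberts~\cite{DHR} for charges localized in bounded regions, and by Buchholz and
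Epstein~\cite{BuEp} for charges localized in space-like cones~\cite{BuF}. In
three spacetime dimensions $s$ may be any real number and $\omega$ any phase.
For this case, which covers anyons and plektons, Mund~\cite{M09} proved
\eqref{eqSpiSta} assuming that the mass $m>0$ is isolated, that only finitely
many particle types have this mass, and that they have one common spin.

All three proofs need finite degeneracy, and some restriction of this kind is
unavoidable. Streater~\cite{St} and Oksak and Todorov~\cite{OT} exhibited free
fields with an infinite tower of spins at one mass and the wrong statistics; for
three dimensions see~\cite{Gri}. It has remained unclear where, between finite
degeneracy and a complete tower, the theorem breaks down.

In the present article we locate this point exactly. Let
$\Sigma\subset s+\ZZ$ be the set of spins occurring at the mass $m$, and let
$D(\Sigma)\in[0,1]$ be its Beurling-Malliavin density. We prove that
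\eqref{eqSpiSta} holds whenever
\[
D(\Sigma)<1 ,
\]
whatever the multiplicities, and whether or not $m$ is isolated. This covers
finitely many spins of infinite multiplicity, and every $\Sigma$ which omits a
two-sided arithmetic progression in $s+\ZZ$. Conversely, for every $\Sigma$ with
$D(\Sigma)=1$ there are cone-localized fields with exactly these spins and any
given phase $\omega\neq e^{2\pi is}$. Such a set may be very sparse. For
instance, the integers in $\bigcup_j[2^j,(1+j^{-1/2})2^j]$ have natural density
zero, but $D=1$.

There is a second line of work which obtains \eqref{eqSpiSta} from modular
covariance instead of finite degeneracy; see~\cite{GL,Ku}, \cite{FM,Lo} for braid
group statistics, and~\cite{MNO} for a recent geometric version. Modular
covariance has in turn been derived for finitely degenerate massive
theories~\cite{M01,M10}. With arbitrary multiplicities it was derived by
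Morinelli~\cite{Mo} for scalar representations in four or more dimensions. We
make no modular assumption.

Like~\cite{BuEp,M09}, we start from the analyticity of the two-point function on
the complex mass shell. Those papers go on to invert matrices of wave functions,
a step which is unavailable for infinite degeneracy. We show instead, by a gap
argument in the tradition of Fabry and P\'olya, that the missing spins make the
two-point function analytic in the relative Lorentz transformation of the two
fields. An imaginary boost then relates particles to antiparticles, and
positivity determines the phase.

Section~\ref{SecAss} fixes the framework and states the results.
Section~\ref{Sec2Pt} establishes the analyticity properties. We prove
particle-antiparticle symmetry in Section~\ref{SecPAP}, the spin-statistics
theorem in Section~\ref{SecSpiSta}, and its converse in Section~\ref{SecConv}.
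The tools from function theory are collected in Appendix~\ref{AppTools}.

\section{Framework, Assumptions and Results}\label{SecAss}
We work in the framework of~\cite[Sect.~2]{M09}, and list the properties that
will be used.

\paragraph{States and Fields.}
The sector $\chi$ and its conjugate $\bar\chi$ are described by separable Hilbert
spaces with positive energy representations $U$ and $\bar U$ of the covering
group of the Poincar\'e group. In each sector the $2\pi$ rotation is a multiple
of the identity. A field $F$ maps the vacuum Hilbert space $\calH_0\ni\Omega$
into $\calH_\chi$. Its adjoint $F^\dagger$ maps $\calH_0$ into
$\calH_{\bar\chi}$, and $F^{\dagger\dagger}=F$.

We write $G$ for the universal covering of the Lorentz group and $\frg$ for its
Lie algebra. The rotations $r(\theta)$ and the boosts $\lambda_1(t)$,
$\lambda_2(t)$ have generators $R,K_1,K_2\in\frg$.

\paragraph{Localization.}
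Fields are localized in space-like cones $C$. Each cone comes with a lift of its
set of directions to the universal covering of the manifold of space-like
directions; we suppress this lift in the notation. The covering consists of the
vectors $e=(\tan\tau,\cos\alpha/\cos\tau,\sin\alpha/\cos\tau)$ with
$|\tau|<\pi/2$ and $\alpha\in\RR$. The two light rays
$\xi(\phi)=(1,\cos\phi,\sin\phi)$ orthogonal to $e$ have the angles
\[
\phi_\pm(e)=\alpha\pm(\tfrac\pi2-\tau).
\]
The group $G$ acts on the angles $\phi\in\RR$, compatibly with $\phi_\pm$, and
its generators act as
\[
R=\partial_\phi,\qquad K_1=-\sin\phi\,\partial_\phi,\qquad
K_2=\cos\phi\,\partial_\phi .
\]
For $0<\alpha_2-\alpha_1<2\pi$, let $W=W(\alpha_1,\alpha_2)$ be the (lifted)
wedge with edge through the origin whose directions satisfy
$\alpha_1<\phi_-<\alpha_2<\phi_+<\alpha_1+2\pi$. We put
$W':=W(\alpha_2-2\pi,\alpha_1)$. This is the causal complement, reached
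clockwise. The boosts $\Lambda_W(t)$ of $W=W(\alpha-\Delta,\alpha+\Delta)$ are
generated by
\begin{equation}\label{eqKW}
K_W=\frac{\cos(\phi-\alpha)-\cos\Delta}{\sin\Delta}\,\partial_\phi .
\end{equation}
The standard wedges are $W_1=W(-\pi,0)$ and $W_2=W(-\frac\pi2,\frac\pi2)$, with
boosts $\lambda_1$ and $\lambda_2$. For a cone with apex at the origin,
$C\Subset W$ means that its directions lie in a compact set of directions of $W$.

\paragraph{Covariance and Cyclicity.}
Let $\calF(C)$ be the linear space of fields localized in $C$ which are smooth,
in the sense that $F\Omega$ and $F^\dagger\Omega$ are $C^\infty$ vectors. It
increases with $C$. The Poincar\'e covering group acts by maps $F\mapsto gF$ from
$\calF(C)$ onto $\calF(gC)$, with
\[
(gF)\Omega=U(g)F\Omega,\qquad (gF)^\dagger\Omega=\bar U(g)F^\dagger\Omega .
\]
For each $C$, the spaces $\calF(C)\Omega$ and $\calF(C)^\dagger\Omega$ are dense
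in their sectors (Reeh-Schlieder property).

\paragraph{Statistics.}
There is a number $\omega$ of modulus one such that
\begin{equation}\label{eqCommut}
(F'\Omega,F\Omega)=\omega\,(F^\dagger\Omega,F'^\dagger\Omega)
\end{equation}
whenever $F$ and $F'$ are localized in cones in $a+W$ and $a+W'$, respectively,
for some wedge $W$ and some $a\in\RR^3$. This is the commutation relation
of~\cite{M09}, since causally separated cones are separated by a wedge. Taking
complex conjugates shows that the framework is symmetric in $\chi$ and
$\bar\chi$, with the same $\omega$.

\paragraph{Assumptions on the Particle Spectrum.}
Our first assumption is:
\begin{itemize}
\item[(B1)] The mass operator of the sector $\chi$ has an eigenvalue $m>0$.
\end{itemize}
We choose units with $m=1$ and put $p_*=(1,0,0)$. The eigenspace consists of the
functions $\psi$ from $G$ to a Hilbert space $\calK$ with
\begin{equation}\label{eqInd}
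\psi(\gamma\, r(\theta))=e^{-i\theta S}\psi(\gamma),
\end{equation}
whose norm is square integrable in $p=\gamma p_*$ for the invariant measure
$d\mu(p)$. Here $S$ is a self-adjoint operator on $\calK$, and
$(U(a,g)\psi)(\gamma)=e^{ia\cdot p}\psi(g^{-1}\gamma)$. The spectrum $\Sigma$ of
$S$ is the set of spins. It lies in one class $s+\ZZ$, and the dimension of the
eigenprojection $E_n$ is the multiplicity of the spin $n\in\Sigma$. The
corresponding objects for the mass $m$ in the sector $\bar\chi$ are
$\bar\calK,\bar S,\bar\Sigma,\bar E_n$. Nothing is assumed about them.

A family of disjoint bounded intervals $I_j$ is called long if
$\sum_j|I_j|^2/(1+\operatorname{dist}(0,I_j)^2)=\infty$. The Beurling-Malliavin
density $D(\Sigma)$ is the supremum of all $d$ for which some long family
satisfies $\#(\Sigma\cap I_j)\geq d\,|I_j|$ for all $j$. By the theorem of
Beurling and Malliavin~\cite{BM,Ko}, the functions $e^{in\theta}$, $n\in\Sigma$,
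are complete in $L^2$ on intervals shorter than $2\pi D(\Sigma)$, and incomplete
on longer ones. Our second assumption is:
\begin{itemize}
\item[(B2)] $D(\Sigma)<1$.
\end{itemize}

\paragraph{Results.}
Under (B1) and (B2) we show that $U$ and $\bar U$ are unitarily equivalent on the
eigenspaces of mass $m$ (Proposition~\ref{AntiPart}), and that
$e^{2\pi is}=\omega$ (Theorem~\ref{SpiSta}). The assumptions of~\cite{M09} are
the special case in which $m$ is isolated, $\Sigma$ is one point and
$\dim\calK<\infty$. For isolated $m$ the framework itself follows from the
standard assumptions on the observables and weak duality, with no condition on
the degeneracy; see~\cite{BuF,F81} and \cite[App.~A]{M09}. In that case (B2) is
the only further input. For embedded $m$, the framework is a hypothesis.

Theorem~\ref{Converse} shows that (B2) cannot be weakened for any single set
$\Sigma$. This converse is a statement about the framework above. We do not claim
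that our examples are sectors of a net of observables localized in bounded
regions.

\section{Two-Point Functions and Analyticity in the Lorentz Group}\label{Sec2Pt}
Until Section~\ref{SecConv} we assume (B1) and (B2), and all cones have their
apex at the origin unless they are explicitly translated. Let $\psi_F$ and
$\bar\psi_F$ be the components of mass $m$ of $F\Omega$ and $F^\dagger\Omega$.
Thus
\[
\psi_{gF}(\gamma)=\psi_F(g^{-1}\gamma),\qquad
\bar\psi_{gF}(\gamma)=\bar\psi_F(g^{-1}\gamma),\qquad g\in G .
\]
Let $\|F\|_*$ be the sum of the norms of $XF\Omega$ and $XF^\dagger\Omega$, where
$X$ runs through the monomials in the Poincar\'e generators up to a fixed,
sufficiently high degree. By Sobolev's inequality, $\psi_F$ and $\bar\psi_F$ are
smooth and rapidly decreasing in $p$. They are bounded by $\const\,\|F\|_*$, and
so are, locally, the finitely many derivatives that we need.

The first lemma is a version of a result of Buchholz and Epstein~\cite{BuEp}
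which needs no mass gap. That the mass projection respects localization in wedges
is familiar from modular theory, cf.~\cite{M01}. We use the classical wave
equation argument of Jost-Lehmann-Dyson type.

\begin{Lem}\label{Strip}
Let $F$ and $F'$ be localized in cones in $W$ and $W'$, respectively. Then
\[
t\mapsto\big\langle\psi_{F'}(\Lambda_W(-t)),\psi_F(\Lambda_W(-t))\big\rangle
\]
extends continuously to $0\leq\Im t\leq\pi$, and analytically to the interior.
The extension is bounded by $\const\,\|F'\|_*\|F\|_*$, locally uniformly in $W$.
For $W=W_j$, $j=1,2$, and real $t$, its value at $t+i\pi$ is
$\omega\,\langle\bar\psi_F(\lambda_j(-t)),\bar\psi_{F'}(\lambda_j(-t))\rangle$.
\end{Lem}
\begin{Proof}
For $p=\gamma p_*$ put $h(p)=\langle\psi_{F'}(\gamma),\psi_F(\gamma)\rangle$ and
$h(-p)=\omega\langle\bar\psi_F(\gamma),\bar\psi_{F'}(\gamma)\rangle$. By
covariance it suffices to take $W=W_1$ and to continue
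$t\mapsto h(\lambda_1(-t)p)$ for arbitrary $p$.

By \eqref{eqCommut}, the function
\[
(F'\Omega,U(x)F\Omega)-\omega\,(\bar U(x)F^\dagger\Omega,F'^\dagger\Omega)
=\int e^{ip\cdot x}d\nu(p)
\]
vanishes on $W$. The measure $\nu$ has finite moments and lives on $p^2\geq0$.
Hence $f(x,\sigma)=\int e^{ip\cdot x}\cos(\sigma\sqrt{p^2})\,d\nu(p)$ is a smooth
solution of the wave equation in $1+3$ dimensions, and $f=\partial_\sigma f=0$ on
$W\times\{0\}$. So $1_{\sigma>0}f$ is a solution in $W\times\RR$ which vanishes
in $W\times\RR_-$. Every characteristic hyperplane meeting the first of these
convex sets meets the second, because a time-like linear form takes all real
values on $W$. By Holmgren's theorem in the form \cite[Thm.~8.6.8]{Ho}, and
since $f$ is even in $\sigma$, $f$ vanishes on $W\times\RR$. Taking the mean
value of $2f\cos\sigma$ over $\sigma$, we obtain
\[
\int d\mu(p)\,\big(h(p)e^{ip\cdot x}-h(-p)e^{-ip\cdot x}\big)=0,\qquad x\in W .
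\]
Write $h(k)=k_0A(k_1,k_2)+B(k_1,k_2)$ on the two mass shells. The Fourier
transforms of $A$ and $B$ are multiples of the Cauchy data of the left hand side
at $x^0=0$, so they vanish for $x^1>0$. Therefore $A$, $k_1A$ and $B$ extend
analytically to $\Im k_1<0$, where they are bounded by $\sup|h|$. For $t$ in the
strip, $k=\lambda_1(-t)p$ satisfies $\Im k_1\leq0$ and
$|k_0|\leq|k_1|+(1+p_2^2)^{1/2}$. This gives the extension and the bound. Finally
$\lambda_1(-t-i\pi)p_*=-\lambda_1(-t)p_*$.
\end{Proof}

We now use the missing spins. Fix $\eps\in(0,1)$ and
\[
I=[\eps,2\pi-\eps]
\]
as in Lemma~\ref{Gap}. Call a cone \emph{thin} if, on its directions, $-\phi_-$
and $\phi_+$ both stay in a compact subset of one and the same of the three
intervals
\begin{equation}\label{eqThin}
(0,\eps),\qquad\big(\tfrac{\pi-\eps}2,\tfrac{\pi+\eps}2\big),\qquad(\pi-\eps,\pi).
\end{equation}
The transform $T_N$ and the analytic wave front set are recalled in
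Appendix~\ref{AppTools}. We apply them to functions on $\frg$, equipped with a
rotation invariant Euclidean norm. ``Exponentially small'' means $O(e^{-cN})$ for
some $c>0$.

\begin{Prop}\label{Micro}
Let $\gamma_0^{-1}C$ be thin, and let $\eta_0\in\frg^*$ satisfy
$\eta_0(\Ad\gamma_0\,K_1)>0$. Then the transform $T_N(y,\eta)$ of
$X\mapsto\psi_F(e^X\gamma)$ is exponentially small, uniformly for
$(\gamma,y,\eta)$ near $(\gamma_0,0,\eta_0)$ and for $F\in\calF(C)$ with
$\|F\|_*\leq1$.
\end{Prop}
\begin{Proof}
Denote the transform by $T\in\calK$. Its norm is bounded, and we consider
\[
w(\theta):=\langle T,e^{i\theta S}T\rangle=\sum_{n\in\Sigma}\|E_nT\|^2e^{in\theta}.
\]
All estimates come from Lemma~\ref{Shift}, which is stable under perturbations.
So we need to check its hypotheses only at $(\gamma,y,\eta)=(\gamma_0,0,\eta_0)$.

\emph{Step 1: $w$ is exponentially small on $I$.} Let $\theta\in I$ and
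$W=W(\frac\theta2-\Delta,\frac\theta2+\Delta)$. A direction $e$ satisfies both
$e\in W'$ and $r(\theta)e\in W$ exactly if $-\phi_-(e)$ and $\phi_+(e)$ lie in
\[
\big(\,|\Delta-\tfrac\theta2|,\ \pi-|\pi-\Delta-\tfrac\theta2|\,\big).
\]
For $\Delta=\frac\theta2$, $\frac\pi2$ and $\pi-\frac\theta2$, respectively, this
interval contains the three intervals \eqref{eqThin}. We may thus choose $\Delta$
so that $\gamma^{-1}C\Subset W'$ and $r(\theta)\gamma^{-1}C\Subset W$. By
\eqref{eqInd},
\[
w(\theta)=\iint e^{N(-|X'|^2-|X|^2+i\eta(X'-X))}
\big\langle\psi_F(e^{X'}\gamma),\psi_F(e^X\gamma\, r(-\theta))\big\rangle\,dX'dX .
\]
Let $V$ generate the flow which multiplies both arguments of $\psi_F$ on the
right by $\Lambda_W(-t)$. Near $X'=X=0$, Lemma~\ref{Strip} shows that the scalar
product extends along this flow to $\Im t>0$. At $X'=X=0$, the imaginary part of
the derivative of the phase along $V$ is, by \eqref{eqKW},
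\[
\eta\Big(\Ad\gamma\,\big(\Ad r(-\theta)K_W-K_W\big)\Big)
=\frac{2\sin(\theta/2)}{\sin\Delta}\;\eta(\Ad\gamma\,K_1)>0 .
\]
Lemma~\ref{Shift} and compactness of $I$ give
$\sup_I|w|\leq\const\,e^{-c_1N}$ with $c_1>0$.

\emph{Step 2: the spin of $T$ is concentrated.} Put
$\sigma=-\eta_0(\Ad\gamma_0\,R)$ and $\kappa=c_1/8$. Let $V$ now generate right
multiplication by $r(-t)$, which multiplies $\psi_F$ by $e^{itS}$. Regard $t$ as a
local coordinate with $Vt=1$. If $E$ projects onto $S>N(\sigma+\kappa)$, then
$E\psi_F=e^{iN(\sigma+\kappa)t}u$, where $u$ extends boundedly to $\Im t\geq0$.
The phase $-|X|^2-i\eta(X)+i(\sigma+\kappa)t$ has derivative $i\kappa$ along $V$.
So $ET$ is exponentially small by Lemma~\ref{Shift}. Using $-V$, the same holds
for the projection onto $S<N(\sigma-\kappa)$.

\emph{Step 3.} For the remaining $O(N)$ spins, Lemma~\ref{Gap}(ii) and Step~1
give $\|E_nT\|^2\leq\const\,(e^{-c_1N/2}+e^{-2\rho\kappa N})$.
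\end{Proof}

Let $F$ and $F'$ be localized in cones $C\Subset W_j$ and $C'\Subset W_j'$. For
$g',g\in G$ near $1$, Lemma~\ref{Strip} continues
\begin{equation}\label{eqPhi}
\Phi_{F',F}(t;g',g):=
\big\langle\psi_{F'}(g'\lambda_j(-t)),\psi_F(g\lambda_j(-t))\big\rangle
\end{equation}
to the strip in $t$.

\begin{Prop}\label{Ana}
i) The function $\Phi_{F',F}(i\pi/2;g',g)$ extends analytically in $(g',g)$ to a
complex neighbourhood of $(1,1)$. The neighbourhood depends on $C$ and $C'$ but
not on the fields, and the extension is bounded by $\const\,\|F'\|_*\|F\|_*$.

ii) Let $C$ be thin of the second type in \eqref{eqThin}, and let $n\in\Sigma$.
For $F\in\calF(C)$, the function $a\mapsto E_n\psi_F(\lambda_1(-a))$ extends
continuously to a half-disc $|a|\leq a_0$, $\Im a\geq0$, and analytically to its
interior. The radius $a_0>0$ does not depend on $F$, and the extension is bounded
by $\const\,\|F\|_*$.
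\end{Prop}
\begin{Proof}
To obtain the uniformity, we regard $\psi$ and $\Phi$ as functions with values in
the Banach space of bounded families indexed by the fields with $\|F\|_*\leq1$,
or by pairs of such fields.

Ad $i)$ By rotation covariance we may take $j=1$. We show that the transform of
$\Phi(i\pi/2;e^{X'},e^X)$ is exponentially small near every covector
$(-\eta',\eta)\neq0$ at $X'=X=0$. The claim then follows from (W1) of
Appendix~\ref{AppTools}.

Suppose first that $\eta\neq0$ and $\eta(K_1)\geq0$. The boost $\lambda_1(T)$
acts on the angles by $\tan(\phi/2)\mapsto e^{-T}\tan(\phi/2)$. Since
$C\Subset W_1$, there is $\delta_0>0$ with the following property. For
\[
\gamma_0=\lambda_1(-T)\,r(\delta e^{-|T|}),\qquad|\delta|\leq\delta_0,
\]
the cone $\gamma_0^{-1}C$ is thin, of the first type for large $T$ and of the
third type for large $-T$. As $T\to\pm\infty$,
\[
\Ad\gamma_0\,K_1\to K_1+\tfrac\delta2(K_2\pm R).
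\]
The elements $K_1$ and $K_2\pm R$ span $\frg$, so we can choose $\delta$ and $T$
with $\eta(\Ad\gamma_0K_1)>0$. By Proposition~\ref{Micro} and \eqref{eqInd}, the
transform of $X\mapsto\psi_F(e^X\lambda_1(-t))$ is exponentially small near
$(0,\eta)$, uniformly for $t$ in an interval about $T$.

The transform of $\Phi(t;\cdot,\cdot)$ is bounded and analytic in the strip. For
real $t$ it is the scalar product of the transform just estimated with the
bounded transform of $\psi_{F'}$. By the two-constants theorem it is
exponentially small at $t=i\pi/2$.

If $\eta'\neq0$ and $\eta'(K_1)\leq0$, the same argument applies to $F'$ after a
rotation by $\pi$. In all remaining cases $(\eta-\eta')(K_1)\neq0$. Multiplying
$g'$ and $g$ on the right by $\lambda_1(c)$ shifts $t$ by $-c$. So
$\Phi(i\pi/2;\cdot,\cdot)$ is analytic in a full disc along this flow, and
Lemma~\ref{Shift} applies to one of its two orientations.

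Ad $ii)$ Let $\eta$ be in the wave front set of $E_n\psi$ at $1\in G$.
Proposition~\ref{Micro}, with $\gamma_0=r(\pm\delta)$ and $\delta>0$ small, gives
$\eta(\cos\delta\,K_1\pm\sin\delta\,K_2)\leq0$. By \eqref{eqInd}, $E_n\psi$ is
entire along the right rotations, so $\eta(R)=0$ by Lemma~\ref{Shift}. Hence
$\eta(-K_1)>0$, and (W2) applies.
\end{Proof}

\section{Particle-Antiparticle Symmetry}\label{SecPAP}
From now on $C$ is a fixed cone about $e_1=(0,1,0)$ whose directions satisfy
$|\phi_\pm\mp\frac\pi2|<\eps/8$. It is thin. For
$\vt\in J:=[\frac\eps2,2\pi-\frac\eps2]$ we have $r(\vt/2)C\Subset W_2$ and
$r(-\vt/2)C\Subset W_2'$. For $F,F'\in\calF(C)$ and real $t$ we put
\begin{equation}\label{eqXi}
\Xi_{F',F}(\vt,t):=\big\langle\psi_{F'}(r(\tfrac\vt2)\lambda_2(-t)),\,
\psi_F(r(-\tfrac\vt2)\lambda_2(-t))\big\rangle ,
\end{equation}
and we continue in $t$ by Lemma~\ref{Strip}. On the upper boundary,
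\begin{equation}\label{eqXiBar}
\Xi_{F',F}(\vt,t+i\pi)=\omega\,\big\langle\bar\psi_F(r(-\tfrac\vt2)\lambda_2(-t)),\,
\bar\psi_{F'}(r(\tfrac\vt2)\lambda_2(-t))\big\rangle .
\end{equation}

\begin{Lem}\label{Domain}
There is $c>0$, independent of the fields, such that $\Xi_{F',F}$ extends
continuously to
\[
\calD=\big\{|\Re\vt-\pi|\leq\pi-\tfrac34\eps,\ \ |\Re t|\leq1,\ \
0\leq\Im t\leq\pi,\ \ |\Im\vt|\leq c\sin\Im t\big\},
\]
and analytically to its interior. It is bounded there by
$\const\,\|F'\|_*\|F\|_*$.
\end{Lem}
\begin{Proof}
Normalize the fields, and expand $\Xi(\cdot,t)=\sum_jc_j(t)P_j$ in the Chebyshev
polynomials of $J$. The $c_j$ are analytic in the strip. Since $\Xi$ has two
bounded derivatives in $\vt$, we have $|c_j|\leq\const\,j^{-2}$ for $j\geq1$.

Apply Proposition~\ref{Ana}(i) to the cones $r(\pm\vt/2)C$. A small shift of $t$
is absorbed into $g'$ and $g$, so $\Xi$ is analytic and bounded in a fixed
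neighbourhood of $J\times\{i\pi/2\}$. Hence $|c_j|\leq\const\,e^{-2c_1j}$ on a
disc about $i\pi/2$. The harmonic measure $h(t)$ of this disc is at least
$c_2\sin\Im t$ for $|\Re t|\leq1$. The two-constants theorem gives
\[
|c_j(t)|\leq\const\,j^{-2}\big(j^2e^{-2c_1j}\big)^{h(t)}
\leq\const\,j^{-2}e^{-c_1c_2j\sin\Im t}.
\]
For the values of $\Re\vt$ in question, $|P_j(\vt)|\leq e^{c_3j|\Im\vt|}$. So the
series converges uniformly on $\calD$ if $c=c_1c_2/c_3$.
\end{Proof}

The involution $(\vt,t)\mapsto(2\pi-\vt,i\pi-t)$ of $\calD$ exchanges the
particle and antiparticle boundaries. We now realize it by an imaginary boost.
Put $F_b:=\lambda_2(b)F$.

\begin{Lem}\label{Flip}
There is a neighbourhood $\mathcal N$ of $(\pi,i\pi/2)$ with the following
property. Let $F_c$ and $F'_{-c}$ be in $\calF(C)$ for all real $c$ with
$|c|\leq\ell+4$. Then for $(\vt,t)\in\mathcal N$ the function
$c\mapsto\Xi_{F'_{-c},F_c}(\vt,t)$ extends analytically to
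$[-\ell,\ell]+i[0,\pi]$, with the bound
$\const\,\sup_c\|F'_{-c}\|_*\|F_c\|_*$. For real $c$, its value at $c+i\pi$ is
$\Xi_{F'_{-c},F_c}(2\pi-\vt,i\pi-t)$.
\end{Lem}
\begin{Proof}
Let $\Phi$ be as in \eqref{eqPhi} with $j=2$, now for $(g',g)$ near
$(r(\frac\pi2),r(-\frac\pi2))$, and put
\[
H_{F',F}(X',X):=\Phi_{F',F}\big(i\tfrac\pi2;\ r(\tfrac\pi2)e^{X'},\,
r(-\tfrac\pi2)e^X\big).
\]
By Proposition~\ref{Ana}(i), this is analytic in a fixed complex neighbourhood of
zero. For small $\phi$ and $u$, its value at $e^{X'}=r(\phi)\lambda_2(-u)$,
$e^X=r(-\phi)\lambda_2(-u)$ is $\Xi_{F',F}(\pi+2\phi,i\frac\pi2+u)$.

For $Y\in\frg$, let $\partial_Y$ be the derivative along right multiplication of
both $g'$ and $g$ by $e^{\sigma Y}$. For real $t$, \eqref{eqInd} shows that
$\partial_Y\Phi(t)=0$ for $Y=\Ad\lambda_2(-t)R=\cosh t\,R-\sinh t\,K_1$. This
identity continues to the strip. At $t=i\pi/2$ it reads $\partial_{K_1}\Phi=0$.
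Further,
\[
\lambda_2(c)\,r(\tfrac\pi2)=r(\tfrac\pi2)\lambda_1(c),\qquad
\lambda_2(-c)\,r(-\tfrac\pi2)=r(-\tfrac\pi2)\lambda_1(c).
\]
With $A_c:=\exp(c\operatorname{ad}K_1)$, these two facts give
\begin{equation}\label{eqH}
H_{F'_{-c},F_c}(X',X)=H_{F',F}(A_cX',A_cX)
\end{equation}
for small real $c$. By iteration, \eqref{eqH} holds for real $|c|\leq4$, provided
$X',X$ are so small that $A_cX',A_cX$ stay in the above neighbourhood for all
complex $|c|\leq4$. This requirement defines $\mathcal N$.

The right hand side of \eqref{eqH} is analytic in the disc $|c|<4$. The
automorphism $A_{i\pi}$ maps $R$ to $-R$ and $K_2$ to $-K_2$, so it replaces
$(\phi,u)$ by $(-\phi,-u)$. This proves the claim in the disc about $0$.
Replacing $F,F'$ by $F_{c_0},F'_{-c_0}$ proves it in the disc about any
$c_0\in[-\ell,\ell]$. The extensions agree on overlaps, because they agree on the
real axis.
\end{Proof}

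We next pass to coordinates in which the spin is visible. For $\theta\in I$ and
small complex $a$, define $\vt$, $t$ and $\beta$ near $\theta$, $0$ and $0$ by
\begin{equation}\label{eqCoord}
\cos\tfrac\vt2=\cosh a\cos\tfrac\theta2,\qquad
\sinh t=\frac{\sinh a}{\sin\frac\vt2},\qquad
\sinh\beta=\sinh t\cos\tfrac\theta2 .
\end{equation}
For real $a$ there holds in $G$
\begin{equation}\label{eqEuler}
r(\mp\tfrac\vt2)\,\lambda_2(-t)
=\lambda_2(-\beta)\,\lambda_1(\mp a)\,r(\mp\tfrac\theta2).
\end{equation}
Indeed, by \eqref{eqCoord} both sides have the same action on $p_*$, and their
inverses have the same action on $e_1$. So they agree as Lorentz transformations,
and then in $G$ by continuity from $a=0$.

Let $D_+=\{|a|\leq a_0,\ \Im a\geq0\}$. The function $\vt$ is analytic in $a^2$
and real for real $a^2$, so $|\Im\vt|\leq\const\,|\Re a|\Im a$. Also $\Im t$ is
comparable with $\Im a$. Hence, for every sufficiently small $a_0$, all
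$a\in D_+$ and $\theta\in I$ yield $(\vt,t)\in\calD$ and $|\beta|\leq1$. The
segment
\[
\Gamma=[ia_0/3,\,ia_0/2]
\]
is mapped into the interior of $\calD$.

The shift by $\beta$ in \eqref{eqEuler} and the shift by $i\pi$ in
Lemma~\ref{Flip} will both be absorbed by Gaussian averages. Let $L$ be large.
Since $\lambda_2$ fixes $e_1$, there is a cone $C_L$ about $e_1$ with
$\lambda_2(b)C_L\subset C$ for $|b|\leq L+5$. Let $F,F'\in\calF(C_L)$ and
$\rho_N(z)=\sqrt{N/\pi}\,e^{-Nz^2}$.

We call a quantity \emph{moderate} if it is $O(e^{cN})$ as $N\to\infty$, and
\emph{negligible} if it is $O(e^{-cL^2N})$ for all sufficiently large $L$. In
both cases $c>0$, and the threshold for $L$, must be independent of $L$ and of
the fields. The constant implied by the $O$ may depend on both. We write
$\approx$ for equality up to a negligible error.

The domains $\calD$ and $D_+$ do not depend on $L$. So the two-constants theorem
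has the following consequence, which we use repeatedly. A moderate family of
analytic functions which is negligible on an open subset, or on the diameter of
$D_+$, is negligible on all compact subsets of the interior.

For $(\vt,t)\in\calD$ and $|z|\leq1$ define
\begin{align*}
X_N(\vt,t,z)&=\iint_{[-L,L]^2}\rho_N(b'+z+i\pi)\,\rho_N(b+z-i\pi)\;
\Xi_{F'_{b'},F_b}(\vt,t)\,db'db,\\
\bar X_N(\vt,t,z)&=\iint_{[-L,L]^2}\rho_N(b'+z)\,\rho_N(b+z)\;
\Xi_{F'_{b'},F_b}(2\pi-\vt,i\pi-t)\,db'db .
\end{align*}
Substituting \eqref{eqCoord}, we obtain moderate functions
\[
p_N(a,\theta):=X_N(\vt,t,\beta),\qquad
\bar p_N(a,\theta):=\omega^{-1}\bar X_N(\vt,t,\beta),
\]
continuous on $D_+\times I$ and analytic in $a$. Finally, for real $a$ let
\[
u_N(a)=\int_{-L}^L\rho_N(b-i\pi)\,\psi_{F_b}(\lambda_1(-a))\,db,\qquad
\bar u_N(a)=\int_{-L}^L\rho_N(b)\,\bar\psi_{F_b}(\lambda_1(-a))\,db,
\]
and define $u'_N,\bar u'_N$ in the same way with $F'$.

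\begin{Lem}\label{Main}
Uniformly in $\theta\in I$, and in $a$ within the stated ranges,
\begin{align}
p_N(a,\theta)&\approx\omega\,\bar p_N(a,\theta),&&a\in\Gamma,\label{eqM1}\\
p_N(a,\theta)&\approx\big\langle u'_N(-a),e^{i\theta S}u_N(a)\big\rangle,
&&a\in[-a_0,a_0],\label{eqM2}\\
\bar p_N(a,\theta)&\approx
\big\langle\bar u_N(-a),e^{i(\theta-2\pi)\bar S}\,\bar u'_N(a)\big\rangle,
&&a\in[-a_0,a_0].\label{eqM3}
\end{align}
In particular, $\bar p_N$ is bounded on $[-a_0,a_0]$ uniformly in $N$. Moreover,
\begin{equation}\label{eqM4}
\lim_{N\to\infty}\bar p_N(iN^{-2/3},\theta)=
\big\langle\bar\psi_F(1),e^{i(\theta-2\pi)\bar S}\,\bar\psi_{F'}(1)\big\rangle .
\end{equation}
\end{Lem}
\begin{Proof}
Let $(\vt,t)\in\mathcal N$. In $X_N$ write $b=x+c$ and $b'=x-c$, and move the
$c$-contour up by $i\pi$, using Lemma~\ref{Flip} for the fields $F_x,F'_x$. The
upper side of the rectangle gives $\bar X_N$. On the vertical sides $|\Re b|=L$
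or $|\Re b'|=L$, so the Gaussian weight is at most
$Ne^{-N(L-1)^2+2N(\pi+1)^2}$. Thus $X_N\approx\bar X_N$ on $\mathcal N$,
uniformly in $z$. Since both are moderate, this holds on all compact subsets of
the interior of $\calD$, which proves \eqref{eqM1}.

For real $a$, Eqs.~\eqref{eqXi}, \eqref{eqEuler} and \eqref{eqInd} give
\[
\Xi_{F'_{b'},F_b}(\vt,t)=\big\langle\psi_{F'_{b'+\beta}}(\lambda_1(a)),\,
e^{i\theta S}\psi_{F_{b+\beta}}(\lambda_1(-a))\big\rangle .
\]
The substitution $(a,\theta)\mapsto(-a,2\pi-\theta)$ in \eqref{eqCoord} sends
$(\vt,t,\beta)$ to $(2\pi-\vt,-t,\beta)$. Hence \eqref{eqXiBar} and
\eqref{eqEuler} give
\[
\Xi_{F'_{b'},F_b}(2\pi-\vt,i\pi-t)=\omega\,
\big\langle\bar\psi_{F_{b+\beta}}(\lambda_1(a)),\,
e^{i(\theta-2\pi)\bar S}\,\bar\psi_{F'_{b'+\beta}}(\lambda_1(-a))\big\rangle .
\]
Now shift $b$ and $b'$ by the real number $\beta$. The resulting change of the
domain of integration is negligible. Since
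$\rho_N(b'+i\pi)=\overline{\rho_N(b'-i\pi)}$, we obtain \eqref{eqM2} and
\eqref{eqM3}.

For $a=iN^{-2/3}$ we have $(\vt,t)\to(\theta,0)$ and $\sqrt N\beta\to0$. So
$\rho_N(\cdot+\beta)-\rho_N\to0$ in $L^1(\RR)$. By Lemma~\ref{Domain}, $\Xi$ is
jointly continuous in $b',b,\vt,t$, and \eqref{eqM4} follows.
\end{Proof}

The next lemma carries information from $\Gamma$ back to the boundary.

\begin{Lem}\label{Back}
Let $f_N$ be continuous on $D_+$, analytic in the interior, and moderate. Suppose
that $f_N$ is negligible on $\Gamma$ and uniformly bounded on $[-a_0,a_0]$. Then
$f_N(iN^{-2/3})\to0$ if $L$ is large enough.
\end{Lem}
\begin{Proof}
In $D_+\setminus\Gamma$, seen from $iy$ with $y$ small, the semicircle has
harmonic measure at most $c_1y$, and $\Gamma$ has harmonic measure at least
$c_2y$. Hence
\[
\log|f_N(iy)|\leq O(1)+(c_3-c_4L^2)Ny ,
\]
with $c_3,c_4>0$ independent of $L$. Take $c_4L^2>c_3$ and $y=N^{-2/3}$.
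\end{Proof}

We also note that
\begin{equation}\label{eqDense}
\{\bar\psi_F(1):F\in\calF(C_L)\}\quad\text{is dense in }\bar\calK .
\end{equation}
For if $k$ is orthogonal to this set, then by covariance it is orthogonal to
$\bar\psi_F(\gamma)$ for all $F$ localized in a smaller cone and all $\gamma$
near $1$. Take the wave function which equals $k$ on the pure boosts near $1$ and
vanishes on the other pure boosts. It is orthogonal to all these $\bar\psi_F$, so
$k=0$ by the Reeh-Schlieder property.

For real $x$ let $\mu_x\in L^2(I)$ be as in Lemma~\ref{Gap}(i), and put
\[
q_N(a)=\int_I\mu_x(\theta)\,p_N(a,\theta)\,d\theta,\qquad
\bar q_N(a)=e^{2\pi ix}\int_I\mu_x(\theta)\,\bar p_N(a,\theta)\,d\theta .
\]
These functions are moderate, and \eqref{eqM1} gives
\begin{equation}\label{eqQ}
q_N\approx\omega\,e^{-2\pi ix}\,\bar q_N\qquad\text{on }\Gamma .
\end{equation}

\begin{Prop}[Particle-Antiparticle Symmetry]\label{AntiPart}
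There holds $\bar\Sigma=\Sigma$, and $\dim\bar E_n\bar\calK=\dim E_n\calK$ for
all $n\in\Sigma$. Thus $U$ and $\bar U$ are unitarily equivalent on the
eigenspaces of mass $m$.
\end{Prop}
\begin{Proof}
Let $x\notin\Sigma$ and $f(n)=\int_I\mu_x(\theta)e^{in\theta}d\theta$. Then
$f(S)=0$ and $f(x)=1$. By \eqref{eqM2}, $q_N$ is negligible on the diameter, and
hence on $\Gamma$. By \eqref{eqQ}, $\bar q_N$ is negligible on $\Gamma$.
Lemma~\ref{Back} and \eqref{eqM4} now give, for large $L$,
\[
\big\langle\bar\psi_F(1),e^{-2\pi i\bar S}f(\bar S)\,\bar\psi_{F'}(1)\big\rangle=0,
\qquad F,F'\in\calF(C_L).
\]
By \eqref{eqDense}, $f(\bar S)=0$, so $x\notin\bar\Sigma$. Thus
$\bar\Sigma\subset\Sigma$. In particular $D(\bar\Sigma)<1$, and exchanging the
two sectors gives $\bar\Sigma=\Sigma$.

Now let $x\in\Sigma$. On the diameter, \eqref{eqM2} and \eqref{eqM3} become
\begin{equation}\label{eqQBdry}
q_N(a)\approx\big\langle E_xu'_N(-a),E_xu_N(a)\big\rangle,\qquad
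\bar q_N(a)\approx\big\langle\bar E_x\bar u_N(-a),\bar E_x\bar u'_N(a)\big\rangle ,
\end{equation}
and \eqref{eqM4} becomes
\begin{equation}\label{eqQLim}
\bar q_N(iN^{-2/3})\to
\big\langle\bar E_x\bar\psi_F(1),\bar E_x\bar\psi_{F'}(1)\big\rangle .
\end{equation}
Suppose that $d=\dim E_x\calK$ is finite. Let $F$ and $F'$ run through $d+1$
fields in $\calF(C_L)$, so that $q_N$ and $\bar q_N$ become matrices. By
\eqref{eqQBdry}, $\det q_N$ is negligible on the diameter, hence on $\Gamma$. By
\eqref{eqQ}, so is $\det\bar q_N$ on $\Gamma$. Lemma~\ref{Back} and
\eqref{eqQLim} show that the Gram determinant of the $d+1$ vectors
$\bar E_x\bar\psi_F(1)$ vanishes. By \eqref{eqDense},
$\dim\bar E_x\bar\calK\leq d$. The symmetry between the sectors completes the
proof.
\end{Proof}

\section{The Spin-Statistics Theorem}\label{SecSpiSta}
It remains to determine the phase in \eqref{eqQ}. This follows from positivity on
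the imaginary axis.

\begin{Thm}[Spin-Statistics Theorem]\label{SpiSta}
In the framework of Section~\ref{SecAss}, let $m>0$ be an eigenvalue of the mass
operator, isolated or not, and of any degeneracy. If the set $\Sigma$ of spins at
this mass has Beurling-Malliavin density less than one, then
\[
e^{2\pi is}=\omega\qquad\text{for all }s\in\Sigma .
\]
\end{Thm}
\begin{Proof}
Take $x=s$ and $F'=F$. Since $\bar\Sigma=\Sigma$, Proposition~\ref{Ana}(ii) holds
in both sectors for the cone $C$. We choose the radius $a_0$ of $D_+$ small
enough for both. Then $E_su_N$ and $\bar E_s\bar u_N$ extend to moderate analytic
functions on $D_+$. So does the function
\[
a\mapsto\big\langle E_su_N(-\bar a),E_su_N(a)\big\rangle .
\]
By \eqref{eqQBdry} it agrees with $q_N$ up to a negligible error on the diameter,
and therefore also on $\Gamma$. The same holds for $\bar q_N$. On $\Gamma$ we have
$-\bar a=a$, so
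\[
q_N(a)\approx\|E_su_N(a)\|^2,\qquad
\bar q_N(a)\approx\|\bar E_s\bar u_N(a)\|^2,\qquad a\in\Gamma .
\]
With \eqref{eqQ} this gives
\[
\|E_su_N(a)\|^2\approx\omega\,e^{-2\pi is}\,\|\bar E_s\bar u_N(a)\|^2,
\qquad a\in\Gamma .
\]
Suppose that $\omega e^{-2\pi is}\neq1$. Then both norms, and hence $\bar q_N$,
are negligible on $\Gamma$. By Lemma~\ref{Back} and \eqref{eqQLim},
$\bar E_s\bar\psi_F(1)=0$ for all $F\in\calF(C_L)$ once $L$ is large. By
\eqref{eqDense}, $\bar E_s=0$, which contradicts Proposition~\ref{AntiPart}.
\end{Proof}

\section{Necessity of the Density Condition}\label{SecConv}
In the following construction, each particle spin is described by wave functions
which would carry the correct statistics; compare Mund's intertwiners
in~\cite{M03}. The antiparticles are given spins from the complement of a shifted
copy of $\Sigma$. This changes the phase, and the density condition enters only
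through the Reeh-Schlieder property.

\begin{Thm}\label{Converse}
Let $\Sigma\subset s+\ZZ$ satisfy $D(\Sigma)=1$, and let $\omega\neq e^{2\pi is}$
have modulus one. Then there are fields with all properties of
Section~\ref{SecAss} other than {\rm(B2)}, whose mass spectrum is $\{m\}$, whose
set of spins is $\Sigma$, and whose statistics phase is $\omega$. If $\Sigma$ is
semibounded, every spin can be taken to occur exactly once.
\end{Thm}
\begin{Proof}
By the definition of $D$, one of the sets $\Sigma\cap\RR_\pm$ has density one. A
spatial reflection replaces $(\Sigma,\omega)$ by $(-\Sigma,\bar\omega)$, so we may
assume that it is the positive one. Then $\Sigma\cap[h,\infty)$ has density one
for each $h\in s+\ZZ$. Taking a direct sum over $h$ if $\Sigma$ is unbounded
below, we may assume that $\Sigma\subset h+\NN_0$.

\emph{Weights.} Write $\omega=-e^{i\pi\kappa}e^{2\pi is}$ with $|\kappa|<1$. We
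need polynomially bounded weights $w_n>0$, $n\in\Sigma$, and $\bar w_l\geq0$,
$l\in s+\kappa+\ZZ$, such that $\bar w_l=0$ for $l\in\Sigma+\kappa$ and
\begin{equation}\label{eqWeights}
\omega\sum_l\bar w_l\,e^{-il\Theta}=e^{2\pi is}\sum_{n\in\Sigma}w_n\,e^{-in\Theta}
\qquad\text{as distributions on }0<\Theta<2\pi .
\end{equation}
For $\kappa=0$ take $w_n=1$, and $\bar w_l=1$ for $l\notin\Sigma$. For
$\kappa\neq0$ let
\[
Q(z)=\prod_{n\in\Sigma}\frac{n+\kappa-z}{n-z}\,\frac{|n+i|}{|n+\kappa+i|}.
\]
For $\Im z>0$, the argument of $Q(z)$ is $\operatorname{sgn}\kappa$ times the
total angle under which the disjoint intervals between $n$ and $n+\kappa$ are
seen from $z$. So $\operatorname{sgn}(\kappa)\,Q$ maps the upper half plane into
itself, and has a Nevanlinna representation
\[
\operatorname{sgn}(\kappa)\,Q(z)=c_0+c_1z+
\sum_{n\in\Sigma}w_n\Big(\frac1{n-z}-\frac n{1+n^2}\Big),
\qquad w_n>0,\quad\sum_n\frac{w_n}{1+n^2}<\infty .
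\]
Put $\bar w_l=\pi^{-1}|\sin\pi\kappa|\,Q(l)$. The product shows that
$\bar w_l\geq0$, with zeros on $\Sigma+\kappa$. Each summand of the series is
$O\big(w_n(1+l^2)/(1+n^2)\big)$ at $z=l$. So $\bar w_l$ is polynomially bounded,
and we may sum term by term against test functions in $\Theta$. On $(0,2\pi)$
polynomials in $l$ do not contribute, and
\[
\sum_l\frac{e^{-il\Theta}}{n-l}
=-\frac{\pi e^{-i\pi\kappa}}{\sin\pi\kappa}\,e^{-in\Theta}.
\]
This proves \eqref{eqWeights}.

\emph{Fields.} For $f\in C_c^\infty(\RR^3)$, $v\in C_c^\infty(\RR)$ and
$n\in\RR$, define a wave function of spin $n$ by
\[
\psi^n[f,v](\gamma)=\hat f(p)\int v(\phi)\,(p\cdot\xi(\phi))^{-h}\,
e^{in\,\gamma^{-1}\phi}\,d\phi,\qquad p=\gamma p_*,
\]
where $\hat f(p)=\int e^{ip\cdot x}f(x)\,dx$. It decreases rapidly in $p$ and
$n$. The field $F=F[f,v]$ is given by the two vectors
\[
\psi_F=\big(\sqrt{w_n}\,\psi^n[f,v]\big)_{n\in\Sigma}\in\calH_\chi,\qquad
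\bar\psi_F=\big(\sqrt{\bar w_l}\,\psi^l[\bar f,\bar v]\big)_{l:\,\bar w_l>0}
\in\calH_{\bar\chi},
\]
where the sectors are the corresponding direct sums of irreducible
representations. To realize $F$ as a bounded operator, take
$\calH_0=\CC\Omega\oplus(\calH_\chi\otimes\calH_{\bar\chi})$ and
$F(c\,\Omega+\varphi\otimes\bar\varphi)=c\,\psi_F+(\bar\psi_F,\bar\varphi)\,\varphi$.
Define $F^\dagger$ with the two sectors exchanged.

Let $\calF(C)$ be spanned by the fields for which $f$ is supported in $C$, and $v$
in the interior $A(C)$ of the range of $\phi_-$ on the directions of $C$. A
Poincar\'e transformation acts on $f$ as usual, and on $v$ by composition with
its action on the angles and multiplication by a positive function. The latter
does not depend on $n$. This gives covariance and smoothness.

\emph{Statistics.} Let $F[f,v]$ and $F[f',v']$ be localized in $a+W$ and $a+W'$.
For $\phi\in\operatorname{supp}v$ and $\phi'\in\operatorname{supp}v'$, let $e$ be
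the direction with $\phi_+(e)=\phi$ and $\phi_-(e)=\phi'$. It lies in $W'$. The
angle $\Theta=\gamma^{-1}\phi-\gamma^{-1}\phi'$ lies in $(0,2\pi)$. Evaluating in
the rest frame of $p$, we find
\[
p\cdot e=\cot\tfrac\Theta2,\qquad
\xi(\phi)\cdot\xi(\phi')=2\,(p\cdot\xi(\phi))\,(p\cdot\xi(\phi'))\sin^2\tfrac\Theta2 .
\]
So, up to a positive factor independent of $p$, the kernel
$(p\cdot\xi(\phi))^{-h}(p\cdot\xi(\phi'))^{-h}e^{in\Theta}$ equals
$M(p\cdot e)$, where
\[
M(u)=\sin^{2h}\!\tfrac\Theta2\;e^{in\Theta}=(u+i)^{n-h}(u-i)^{-n-h},
\qquad u=\cot\tfrac\Theta2 .
\]
Replacing $\Theta$ by $2\pi-\Theta$ shows that
$M(-u)=e^{2\pi is}\,\overline{M(u)}$.

For $n\in h+\NN_0$, the function $M$ is analytic and polynomially bounded in
$\Im u\leq0$. It is therefore a polynomially dominated limit of functions
$\int_0^\infty k(\sigma)e^{-i\sigma u}d\sigma$ with $k\in L^1$. For $z\in W$ and
$\sigma\geq0$ the vector $z-\sigma e$ lies in $W$, where the commutator function
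of the free scalar field vanishes. Hence, as a distribution in $z\in W$,
\[
\int d\mu(p)\,\big(e^{ip\cdot z}M(p\cdot e)-e^{-ip\cdot z}M(-p\cdot e)\big)=0 .
\]
Smearing gives, for each $n\in\Sigma$,
\[
\big(\psi^n[f',v'],\psi^n[f,v]\big)=
e^{2\pi is}\big(\psi^n[\bar f,\bar v],\psi^n[\bar f',\bar v']\big).
\]
At fixed $p$, the integrand of the scalar product on the right has the form
$\int k(\Theta)e^{-in\Theta}d\Theta$, with $k\in C_c^\infty(0,2\pi)$ independent
of $n\in\RR$. Summing with the weights $w_n$ and using \eqref{eqWeights}, we
obtain \eqref{eqCommut}.

\emph{Reeh-Schlieder property.} Let $\Psi=(\Psi_l)$ be orthogonal to all
$\bar\psi_F$, $F\in\calF(C)$. A distribution of positive energy which vanishes on
an open set is zero. Varying $f$, and then $v$ in a countable dense set, we
conclude that for almost all $\gamma$ the distribution
\[
\sum_l\sqrt{\bar w_l}\;\overline{\Psi_l(\gamma)}\,e^{il\phi}
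\]
vanishes on the interval $\gamma^{-1}A(C)$. After convolution with a narrow bump
function it is smooth and supported, modulo $2\pi$, in an interval shorter than
$2\pi$. There it is orthogonal to $e^{il\phi}$ for all $l\in\Sigma+\kappa$. Since
$D(\Sigma+\kappa)=1$, it vanishes by the Beurling-Malliavin theorem. Thus
$\Psi=0$.

In the sector $\chi$ the corresponding distribution has spectrum bounded below.
It is the boundary value of an analytic function, so it too vanishes identically
if it vanishes on an interval.
\end{Proof}

For $\omega=\pm1$, the operators $a^*(\psi_F)+b(\bar\psi_F)$ on the Bose or Fermi
Fock space are cone-localized free fields with these two-point functions.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\theLem}{\thesection.\arabic{Lem}}
\section{Tools from Function Theory}\label{AppTools}
\setcounter{equation}{0}
\setcounter{Lem}{0}

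\paragraph{The Two-Constants Theorem.}
If an analytic function is bounded by $M$ on a plane domain, and by $\delta M$ on
a disc, a segment or a boundary interval, then it is bounded by
$\delta^{h(z)}M$, where $h$ is the harmonic measure of that set. In several
variables we apply this one variable at a time, along a chain of polydiscs.

\paragraph{Missing Frequencies.}
We use the Cartwright-Levinson theorem~\cite{Ko} in the following form. Let $f$
be the Fourier transform of a non-zero $L^2$ function supported in an interval of
length $2\pi d_0$. Then the number of zeros of $f$ in each of the half-discs
$|z|\leq r$, $\pm\Re z\geq0$, is $dr+o(r)$, for some $d\leq d_0$.

\begin{Lem}\label{Gap}
Let $\Sigma\subset s+\ZZ$ satisfy $D(\Sigma)<1$. There are $\rho>0$ and
$\eps\in(0,1)$ such that the following holds for $I=[\eps,2\pi-\eps]$.

i) For every real $x$ there is $\mu_x\in L^2(I)$ such that
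$\int_I\mu_x(\theta)e^{in\theta}d\theta$ equals $1$ for $n=x$ and $0$ for
$n\in\Sigma\setminus\{x\}$.

ii) Let $\sigma\in\RR$ and $\kappa>0$, and let $N$ be large enough, depending on
$\sigma$ and $\kappa$. If $w(\theta)=\sum_{n\in\Sigma}w_ne^{in\theta}$ with
$\sum_n|w_n|\leq1$, then
\[
|w_n|\leq e^{4\kappa N}\sup_I|w|+e^{-2\rho\kappa N}
\qquad\text{for }|n-N\sigma|\leq\kappa N .
\]
\end{Lem}
\begin{Proof}
By the Beurling-Malliavin theorem, for small $\eps$ there is a non-zero
$\mu\in L^2(I)$ whose Fourier transform $f$ vanishes on $\Sigma$. Divide $f$ by
the highest power of $z-x$ that divides it, and normalize. By the Paley-Wiener
theorem this proves $i)$.

By the Cartwright-Levinson theorem there is $\rho>0$, independent of $\sigma$ and
$\kappa$, with the following property. For large $N$ the interval
$|x-N\sigma|\leq\kappa N$, of length $\ell=2\kappa N$, contains
$j=\lceil\rho\ell\rceil\geq2$ points of $(s+\ZZ)\setminus\Sigma$. We decrease
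$\eps$ so that $\eps\leq\rho/e^2$; this does not affect $i)$. Put
\[
g(x)=\frac1{2\pi}\int_{-\eps}^\eps w(\theta)e^{-ix\theta}d\theta,
\qquad\delta=\sup_I|w| .
\]
Then $|g(n)-w_n|\leq\delta$ for $n\in s+\ZZ$, where $w_n=0$ off $\Sigma$. Also
$|g^{(j)}|\leq\eps^j$ on $\RR$. We interpolate $g$ at the $j$ points above, whose
mutual distances are at least one. On the whole interval this gives
\[
|g|\leq\delta\sum_{i=1}^j\frac{\ell^{j-1}}{(i-1)!\,(j-i)!}+\frac{(\eps\ell)^j}{j!}
\leq\delta\,\frac{(2\ell)^{j-1}}{(j-1)!}+\Big(\frac{e\eps}\rho\Big)^j
\leq\delta\,(e^{2\ell}-1)+e^{-\rho\ell},
\]
and $ii)$ follows.
\end{Proof}

\paragraph{The Analytic Wave Front Set.}
Let $u$ be a continuous function near $0\in\RR^d$ with values in a Banach space.
Its Fourier-Bros-Iagolnitzer transform is
\[
T_N(y,\eta)=\int_{\mathcal U}e^{-N|x-y|^2-iN\eta\cdot x}\,u(x)\,dx ,
\]
where $\mathcal U$ is a small neighbourhood of $0$. A covector $\eta\neq0$ lies
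outside the analytic wave front set of $u$ at $0$ if $T_N$ is exponentially
small, uniformly near $(0,\eta)$. This does not depend on $\mathcal U$. We use two
standard facts; see \cite[Sect.~6]{Sj} and \cite[Sects.~8.4, 8.5, 9.6]{Ho}. Their
proofs consist of integral formulas and norm estimates, and apply unchanged to
functions with values in a Banach space.
\begin{itemize}
\item[(W1)] If the wave front set at $0$ is empty, then $u$ extends analytically
to a complex neighbourhood of $0$.
\item[(W2)] Let $u$ be $C^1$, and suppose that $\eta\cdot Y>0$ for all $\eta$ in
its wave front set at $0$. Then $a\mapsto u(aY)$ extends continuously to a
half-disc $|a|\leq a_0$, $\Im a\geq0$, and analytically to its interior.
\end{itemize}
For (W2), the restriction theorem shows that $u(aY)$ has only positive
frequencies in its wave front set near $0$. Split a cut-off version of this
function into its two Cauchy integrals. The one from the lower half plane is then
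analytic near $0$.

\begin{Lem}\label{Shift}
Let $\varphi$ be an analytic function and $V$ a real analytic vector field on a
neighbourhood of the closure of $\mathcal U$. Suppose that
$\Re\varphi(x)\leq-|x|^2$ for real $x$, and that $\Im(V\varphi)(0)>0$. Let $u$ be
continuous with $\|u\|\leq1$. Suppose that, along each integral curve of $V$ near
$0$, $u$ extends continuously to an upper half-disc of fixed radius, analytically
in the interior and with $\|u\|\leq1$. Then
\[
\Big\|\int_{\mathcal U}e^{N\varphi(x)}u(x)\,dx\Big\|\leq\const\,e^{-cN}.
\]
The constants do not depend on $u$, and remain valid under small analytic
perturbations of $\varphi$ and $V$.
\end{Lem}
\begin{Proof}
Choose analytic coordinates $(t,x')$ near $0$ with $V=\partial_t$. The region
outside a small box $|t|,|x'|\leq\delta$ contributes an exponentially small
amount. Inside the box, replace $[-\delta,\delta]$ by the other three sides of
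the rectangle of height $\delta$ above it. If $\delta$ is small, then throughout
these rectangles
\[
\partial_\tau\Re\varphi(t+i\tau,x')=-\Im\partial_t\varphi\leq-c'<0 .
\]
Hence $\Re\varphi$ is strictly negative on the new, compact contour. This
property is stable under perturbations.
\end{Proof}

\end{document}
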